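\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\title{A direct construction of reflected algebraic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newcommand{\ot}{\otimes}
\begin{document}
\maketitle

\begin{abstract}
\noindent De Commer proved that a Galois object $X$ for an algebraic quantum group has a modular theory, and that it is a bi-Galois object for a unique second algebraic quantum group. We give a shorter proof. The second quantum group is found inside $M(X\ot X^{\mathrm{op}})$, as the left leg of the torsor map of $X$. One slice formula yields its multiplication, the surjectivity of its Galois map, its invariant functional and its uniqueness. The construction uses no duality and no Morita theory, and neither a counit nor an antipode has to be exhibited.
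\end{abstract}

\section{Introduction}

A \textit{Galois object} for a Hopf algebra $A$ is the non-commutative counterpart of a set on which a group acts freely and transitively. Such a set has a second free and transitive action, by its group of equivariant permutations. Schauenburg \cite{Sch1} showed that, in the same way, a right $A$-Galois object $X$ is a left Galois object for a Hopf algebra contained in $X\ot X^{\mathrm{op}}$.

The \textit{algebraic quantum groups} of Van Daele \cite{VD1} have an invariant functional, but need not have a unit. Their Galois coactions were introduced in \cite{VDZ}, and their Galois objects were studied by De Commer in \cite{DC1}. His main theorem has two halves. First, a Galois object $X$ has two faithful weak K.M.S.\ functionals, a modular element relating them, and an automorphism replacing the square of the antipode. Second, $A$ can be \textit{reflected} across $X$: there is a unique algebraic quantum group $C$ for which $X$ is a $C$-$A$-bi-Galois object. See also \cite{DC2}, and \cite{DC3,DCK} for related results in other settings.

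The proof in \cite{DC1} reaches $C$ through its dual $B$. One equips a restricted dual $\hat{X}$ with two brackets, shows that they form a Morita context between $B$ and $\hat{A}$, and identifies $B$ with a balanced tensor product by means of local units. A comultiplication, counit, antipode and integral are then constructed on $B$, with the help of a list of modular identities on $X$. Finally one dualizes.

Here we construct $C$ directly. For Hopf algebras, the left coaction on $X$ is the torsor map $\gamma:X\to X\ot X^{\mathrm{op}}\ot X$ of \cite{Gru,Sch3}. This map still exists with values in a multiplier algebra, and we let $C$ be the span of its slices. Multiplicativity and coassociativity then hold from the start. The main point is that $\gamma(X)(1\ot X)=C\ot X$, and this is a three-line computation (Proposition \ref{slice}).

\textit{In the first part}, we obtain the modular structure (Theorem \ref{structure}). We find the modular element first, after which one identity gives the uniqueness of the invariant functionals.

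\textit{In the second part}, we construct $C$ and prove the reflection theorem (Theorem \ref{main}), over any field and with no extra assumptions. We then treat $^*$-structures, without diagonalizing any operators. The other topics of \cite{DC1} (diagonalization, compact and discrete types, module categories, examples) are not discussed.

\textit{In the appendix}, we state the standard facts on multipliers and algebraic quantum groups which we use. No result of \cite{DC1} is assumed.

Several ideas are borrowed. The formula for $\gamma$ and its coassociativity are those of \cite{Sch1,Sch3}. Producing an algebra from slices is modelled on the legs of a multiplicative unitary \cite{BS}. Deducing the Hopf property from a Galois map goes back to \cite{Sch2}; the pentagon argument for this is, as we recall it, due to Takeuchi. Proposition \ref{phi}, the definition of $\theta_X$, formula \eqref{sigmaprime} and the final positivity estimates follow \cite{DC1}, and Proposition \ref{kms} is a compressed form of the argument in \cite{VD1,DC1}. Comparisons with \cite{DC1} refer to its arXiv text.

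Our conventions are as follows. Algebras are non-zero, non-degenerate algebras over a field $k$. A product of subspaces means the linear span of the products, $\iota$ is an identity map, and subscripts as in $G_{13}$ indicate the tensor factors on which a map acts. Throughout, $(A,\Delta)$ is an algebraic quantum group, with data $\varepsilon,S,\varphi,\psi,\delta,\sigma,\sigma',\tau$ as in the appendix.

\section{The modular structure of a Galois object}

\subsection*{\qquad\textit{Definitions}}

A \textit{right coaction} of $A$ on an algebra $X$ is an injective homomorphism $\alpha:X\to M(X\ot A)$ such that $\alpha(X)(1\ot A)$ and $(1\ot A)\alpha(X)$ lie in $X\ot A$, and $(\alpha\ot\iota)\alpha=(\iota\ot\Delta)\alpha$. Every coaction has the following elementary properties \cite{VDZ}. It extends to $M(X)$, it satisfies $(\iota\ot\varepsilon)\alpha=\iota$, both spaces just mentioned equal $X\ot A$, and
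\[\Theta:X\ot A\to X\ot A:\quad x\ot a\mapsto\alpha(x)(1\ot S(a))\]
is a bijection with $\Theta((1\ot b)\alpha(y))=y\ot S(b)$. A multiplier $m\in M(X)$ is \textit{coinvariant} if $\alpha(m)=m\ot1$.

\begin{Def}
We call $(X,\alpha)$ a right $A$-\emph{Galois object} if all coinvariant multipliers are scalar, and $V(x\ot y)=(x\ot1)\alpha(y)$ defines a bijection from $X\ot X$ onto $X\ot A$.
\end{Def}

We fix such an object. Since $(\iota\ot\varepsilon)V(x\ot y)=xy$, we have $X^2=X$, and so $\alpha$ is non-degenerate. Put $W(x\ot y)=\alpha(x)(y\ot1)$. For $b\in A$ we have
\[\Theta(V(x\ot y))(1\ot S(b))=\Theta((x\ot b)\alpha(y))=\alpha(x)(y\ot S(b)).\]
Hence
\begin{equation}\label{WV}W=\Theta V,\end{equation}
and $W$ is also a bijection onto $X\ot A$. Reversing the products of $X$ and $A$ therefore gives another Galois object, with the r\^oles of $V$ and $W$ exchanged. This is what we mean when we argue \textit{by symmetry}.

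For $g\in M(A)$, a functional $\omega$ on $X$ is \textit{$g$-invariant} if $(\omega\ot\iota)\alpha(x)=\omega(x)g$ for all $x$. It is \textit{invariant} if this holds with $g=1$. The corresponding notions for left coactions are obtained by flipping the tensor factors. A \textit{$C$-$A$-bi-Galois object} has in addition a left coaction $\gamma$ of $C$ which makes it a left Galois object and satisfies $(\gamma\ot\iota)\alpha=(\iota\ot\alpha)\gamma$.

\subsection*{\qquad\textit{The functional $\varphi_X$}}

For any functional $f$ on $A$, the slice $(\iota\ot f)\alpha(x)$ is a multiplier of $X$, because $V$ and $W$ take their values in $X\ot A$.

\begin{Lem}\label{semi}
Suppose $g\in M(A)$ and $(\iota\ot f)\Delta(a)=f(a)g$ for all $a$. Then $m=(\iota\ot f)\alpha(x)$ satisfies $\alpha(m)=m\ot g$.
\end{Lem}
\begin{proof}
The identity $\alpha(m)u=(\iota\ot\iota\ot f)\big((\alpha\ot\iota)(\alpha(x))(u\ot1)\big)$ holds for $u=\alpha(y)(1\ot a)$ by the definition of $my$, hence for all $u\in X\ot A$. For $u=z\ot b$, coassociativity turns the right hand side into $mz\ot gb$.
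\end{proof}

Taking $f=\varphi$ and $g=1$, we can define a functional $\varphi_X$ by
\begin{equation}\label{defphi}(\iota\ot\varphi)\alpha(x)=\varphi_X(x)1.\end{equation}

\begin{Prop}\label{phi}
The functional $\varphi_X$ is $\delta$-invariant and faithful.
\end{Prop}
\begin{proof}
Multiply $(\alpha\ot\iota)\alpha(x)=(\iota\ot\Delta)\alpha(x)$ on the right by $z\ot1\ot a$ and apply $\iota\ot\varphi\ot\iota$. This gives $z\ot(\varphi_X\ot\iota)(\alpha(x))a=\varphi_X(x)z\ot\delta a$.

If $\varphi_X(xX)=0$, then $(\iota\ot\varphi)(\alpha(x)u)=0$ for all $u$ in the range of $W$, so for all $u=z\ot a$. As $\varphi$ is faithful, $W(x\ot z)=0$ for all $z$, and $x=0$. The other side follows by symmetry.
\end{proof}

\begin{Prop}\label{kms}
There is an automorphism $\sigma_X$ of $X$ with $\varphi_X(xy)=\varphi_X(y\sigma_X(x))$ for all $x,y$, and it preserves $\varphi_X$.
\end{Prop}
\begin{proof}
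Consider the span of the functionals
\[y\mapsto(\varphi_X\ot\varphi)\big((p\ot a)\alpha(y)(q\ot1)\big)=(\varphi_X\ot\varphi)\big((p\ot1)\alpha(y)(q\ot\sigma(a))\big),\]
with $p,q\in X$ and $a\in A$. Replacing $p\ot a$ by $V(p\ot x)$ in the first expression gives $\varphi_X(pq)\varphi_X(xy)$. Replacing $q\ot\sigma(a)$ by $W(x\ot q)$ in the second gives $\varphi_X(pq)\varphi_X(yx)$. So this span equals both $\{\varphi_X(x\,\cdot\,)\mid x\in X\}$ and $\{\varphi_X(\,\cdot\,x)\mid x\in X\}$, and by faithfulness $\sigma_X$ exists as a linear bijection. It is multiplicative since $\varphi_X(xyz)=\varphi_X(z\sigma_X(x)\sigma_X(y))$. It preserves $\varphi_X$ since $\varphi_X(xy)=\varphi_X(\sigma_X(x)\sigma_X(y))$ and $X^2=X$.
\end{proof}

\subsection*{\qquad\textit{The modular element and the functional $\psi_X$}}

\begin{Prop}\label{psi}
There is an invertible $\delta_X\in M(X)$ with $\alpha(\delta_X)=\delta_X\ot\delta$. The functional $\psi_X=\varphi_X(\,\cdot\,\delta_X)$ spans the space of invariant functionals, and
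\begin{equation}\label{Psi}(\iota\ot\psi)\alpha(x)=\psi_X(x)\delta_X^{-1}.\end{equation}
\end{Prop}
\begin{proof}
Write $\Psi(x)=(\iota\ot\psi)\alpha(x)$. By Lemma \ref{semi}, $\alpha(\Psi(x))=\Psi(x)\ot\delta^{-1}$. Since $W$ is surjective, $\Psi$ has a non-zero value $m$. By faithfulness we can choose $x$ with $\varphi_X(mx)=1$, and then for all $z\in X$
\[z=(\iota\ot\varphi)W(mx\ot z)=(\iota\ot\varphi)\big((m\ot\delta^{-1})W(x\ot z)\big)\in mX.\]
So $mX=X$, and likewise $Xm=X$. If $my=0$, then $Xy=Xmy=0$, so $y=0$; similarly on the other side. Thus left and right multiplication by $m$ are bijective, and their inverses form a multiplier $\delta_X=m^{-1}$.

We have $\alpha(\delta_X)=\delta_X\ot\delta$, so $\psi_X$ is invariant by Proposition \ref{phi}. Moreover, $\Psi(z)\delta_X$ is coinvariant, hence a scalar $\lambda(z)$. Now let $\omega$ be any invariant functional. Then $(\omega\ot\varphi)\Theta=\omega\ot\psi$, and \eqref{WV} gives
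\[\varphi_X(x)\omega(z)=(\omega\ot\varphi)W(x\ot z)=(\omega\ot\psi)V(x\ot z)=\omega(x\delta_X^{-1})\lambda(z)\]
for all $x,z$. So $\omega$ is a multiple of $\lambda$, and the case $\omega=\psi_X$ shows that $\lambda=\psi_X$.
\end{proof}

By its definition, $\psi_X$ is faithful, and $\psi_X(xy)=\psi_X(y\sigma_X'(x))$ with $\sigma_X'=\delta_X\sigma_X(\,\cdot\,)\delta_X^{-1}$. If $\omega$ is $\delta$-invariant, then $\omega(\,\cdot\,\delta_X)$ is invariant, so $\omega$ is a multiple of $\varphi_X$.

\subsection*{\qquad\textit{The automorphism $\theta_X$}}

The formulas of this subsection are not needed in the second part. Let $\chi$ be the character $\varepsilon\sigma^{-1}=\varepsilon\sigma'^{-1}$ of $A$. Then $\kappa=(\iota\ot\chi)\alpha$ is an automorphism of $X$, with inverse $(\iota\ot\chi S)\alpha$. Put $\theta_X=\sigma_X\kappa$.

\begin{Prop}\label{theta}
The automorphism $\theta_X$ commutes with $\sigma_X$, and
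\begin{enumerate}
\item[i)] $\alpha\sigma_X=(\theta_X\ot\sigma)\alpha$ and $\alpha\theta_X=(\theta_X\ot S^2)\alpha=(\sigma_X\ot\sigma'^{-1})\alpha$,
\item[ii)] $\varphi_X\theta_X=\tau\varphi_X$, $\ \sigma_X(\delta_X)=\tau^{-1}\delta_X$ and $\theta_X(\delta_X)=\delta_X$.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{WV} we have $(\psi_X\ot\iota)W=(\psi_X\ot S)V$. Using this twice,
\[(\psi_X\ot\iota)W(x\ot y)=(\psi_X\ot S)W(y\ot\sigma_X'(x))=(\psi_X\ot S^2)V(y\ot\sigma_X'(x)).\]
The left hand side equals $(\psi_X\ot\iota)((y\ot1)(\sigma_X'\ot\iota)\alpha(x))$, so faithfulness gives
\begin{equation}\label{sigmaprime}\alpha\sigma_X'=(\sigma_X'\ot S^{-2})\alpha.\end{equation}
Conjugating by $\alpha(\delta_X^{-1})$, we get $\alpha\sigma_X=(\sigma_X\ot\sigma\sigma'^{-1}S^{-2})\alpha$. Applying $\iota\ot\chi$ to this shows that $\sigma_X$ commutes with $\kappa$. Next, applying the counit to \eqref{Asigma} gives $(\iota\ot\chi)\Delta=S^2\sigma^{-1}$ and $(\chi\ot\iota)\Delta=S^{-2}\sigma'^{-1}$, whence
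\[\alpha\kappa=(\iota\ot S^2\sigma^{-1})\alpha,\qquad(\kappa\ot\iota)\alpha=(\iota\ot S^{-2}\sigma'^{-1})\alpha.\]
Together with the formula for $\alpha\sigma_X$, these give $i)$.

Since $\chi(\delta)=\tau$, we have $\varphi_X\kappa=\tau\varphi_X$ and $\kappa(\delta_X)=\tau\delta_X$. Since $\varphi(\delta\,\cdot\,\delta^{-1})=\tau^{-1}\varphi$, formula \eqref{defphi} gives $\varphi_X(\delta_X\,\cdot\,\delta_X^{-1})=\tau^{-1}\varphi_X$, that is, $\sigma_X(\delta_X)=\tau^{-1}\delta_X$. This proves $ii)$.
\end{proof}

For $X=A$ we find $\theta_X=S^2$. Altogether, we have the first half of the main theorem.

\begin{Theorem}\label{structure}
A right $A$-Galois object $X$ has a non-zero $\delta$-invariant functional $\varphi_X$ and a non-zero invariant functional $\psi_X$, each unique up to a scalar. Both are faithful and satisfy the weak K.M.S.\ condition, with automorphisms $\sigma_X$ and $\sigma_X'$. There is a unique $\delta_X\in M(X)$ with $\psi_X=\varphi_X(\,\cdot\,\delta_X)$, and it is invertible. There is an automorphism $\theta_X$ satisfying the identities of Proposition \ref{theta}; in particular, $X$ has the same scaling constant as $A$.
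\end{Theorem}

\section{The reflected quantum group}

\subsection*{\qquad\textit{The torsor map}}

Write $Y=X^{\mathrm{op}}$, and regard $V$ as a bijection $Y\ot X\to X\ot A$.

\begin{Lem}\label{beta}
There is a non-degenerate homomorphism $\beta:A\to M(Y\ot X)$ such that $V(\beta(a)v)=(1\ot a)V(v)$ for $v\in Y\ot X$. It satisfies $(\iota\ot\alpha)\beta=(\beta\ot\iota)\Delta$.
\end{Lem}
\begin{proof}
Consider the faithful functional $\Phi=\varphi_X\ot\varphi_X$ on $Y\ot X$, and the bijection $U(p\ot q)=W(\sigma_X(q)\ot p)$. We have
\[\Phi(uv)=(\varphi_X\ot\varphi)\big(V(v)U(u)\big),\]
because for $u=p\ot q$ and $v=x\ot y$ both sides equal $\varphi_X(xp)\varphi_X(qy)$. Hence the maps
\[L_a(v)=V^{-1}\big((1\ot a)V(v)\big),\qquad R_a(u)=U^{-1}\big(U(u)(1\ot\sigma(a))\big)\]
satisfy $\Phi(uL_a(v))=\Phi(R_a(u)v)$. Also $L_a(vw)=L_a(v)w$, since $V(v(p\ot q))=(p\ot1)V(v)\alpha(q)$. Replacing $v$ by $vw$ and using faithfulness, we obtain $uL_a(v)=R_a(u)v$. So $\beta(a)=(L_a,R_a)$ is a multiplier. The map $\beta$ is multiplicative because $L_aL_b=L_{ab}$, and non-degenerate because $A^2=A$.

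The elements $w=(\iota\ot\alpha)(v)(1\ot1\ot b)$ span $Y\ot X\ot A$. By coassociativity, $V_{12}(w)=(\iota\ot\Delta)(V(v))(1\ot1\ot b)$. Replacing $v$ by $\beta(a)v$ gives
\[V_{12}\big((\iota\ot\alpha)(\beta(a))w\big)=(1\ot\Delta(a))V_{12}(w)=V_{12}\big((\beta\ot\iota)(\Delta(a))w\big).\qedhere\]
\end{proof}

Put $D=X\ot Y$, and define non-degenerate homomorphisms
\[\gamma=(\iota\ot\beta)\alpha:X\to M(D\ot X),\qquad\Delta_D=\gamma\ot\iota_Y:D\to M(D\ot D).\]
They satisfy
\begin{equation}\label{comm}(\gamma\ot\iota)\alpha=(\iota\ot\alpha)\gamma,\qquad(\Delta_D\ot\iota)\gamma=(\iota\ot\gamma)\gamma.\end{equation}
Indeed, by the lemma both sides of the first identity equal $(\iota\ot\beta\ot\iota)(\iota\ot\Delta)\alpha$. The second follows from the first by applying $\beta$ to the last leg. Tensoring the second with $\iota_Y$ shows that $\Delta_D$ is coassociative.

\begin{Lem}\label{inj}
The maps $G(x\ot y)=\gamma(x)(1\ot y)$ and $G'(x\ot y)=(1\ot y)\gamma(x)$ from $X\ot X$ to $M(D\ot X)$ are injective.
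\end{Lem}
\begin{proof}
For $v\in Y\ot X$, the element $(1\ot v)\gamma(x)$ lies in $X\ot Y\ot X$, and $\psi_X\ot\iota\ot\iota$ sends it to $\psi_X(x)v$. To see this, take $v=v'\beta(a)$ and use the invariance of $\psi_X$.

Suppose $\sum_iG(x_i\ot y_i)=0$, with the $y_i$ linearly independent. Multiply on the left by $(1\ot v)\gamma(x)$ and apply $\psi_X\ot\iota\ot\iota$. As $v$ is arbitrary, we get $\sum_i\psi_X(xx_i)y_i=0$ for all $x$. So all $x_i$ vanish. For $G'$, multiply on the right by $\gamma(x)(1\ot v)$ instead.
\end{proof}

In the rest of the construction we use only that $\gamma$ and $\Delta_D$ are non-degenerate, that $\Delta_D$ is coassociative, and \eqref{comm} and Lemma \ref{inj}. These properties survive when the products of $A$, $X$ and $D$ are all reversed, so we can continue to argue by symmetry.

\subsection*{\qquad\textit{The algebra of slices}}

For $x,y\in X$, let $[x,y]\in M(D)$ be the slice of $\gamma(x)$ by $\varphi_X(\,\cdot\,y)$. That is, for $d\in D$,
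\begin{equation}\label{defslice}
[x,y]d=(\iota\ot\varphi_X)\big(\gamma(x)(d\ot y)\big),\qquad d[x,y]=(\iota\ot\varphi_X)\big((d\ot\sigma_X^{-1}(y))\gamma(x)\big).
\end{equation}
This is a multiplier: for $y=pq$, both $d'([x,y]d)$ and $(d'[x,y])d$ are the image under $\iota\ot\varphi_X$ of $(d'\ot\sigma_X^{-1}(q))\gamma(x)(d\ot p)$.

\begin{Def}
We denote by $C\subseteq M(D)$ the linear span of the elements $[x,y]$.
\end{Def}

As $\sigma_X$ is bijective, reversing the products leads to the same space $C$. Define a linear map $P:X\ot X\ot X\to X\ot X$ by
\[P(x\ot y\ot z)=\sum_i(\iota\ot\varphi)\big(\alpha(x)(1\ot a_i)\big)\ot z_i,\qquad\textrm{where }W(y\ot z)=\sum_iz_i\ot a_i.\]
It is surjective, because $W$ is surjective and $\alpha(X)(1\ot A)=X\ot A$. Note that $P$ does not involve $\gamma$.

\begin{Prop}\label{slice}
For all $x,y,z\in X$,
\begin{equation}\label{key}[x,y]\ot z=GP(x\ot y\ot z).\end{equation}
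Consequently, $G$ and $G'$ are bijections from $X\ot X$ onto $C\ot X$.
\end{Prop}
\begin{proof}
For $d\in D$, formulas \eqref{defphi} and \eqref{comm} give
\begin{align*}
[x,y]d\ot z&=(\iota\ot\iota\ot\varphi)\big((\iota\ot\alpha)(\gamma(x)(d\ot y))\,(1\ot z\ot1)\big)\\
&=(\iota\ot\iota\ot\varphi)\big((\gamma\ot\iota)(\alpha(x))\,(d\ot W(y\ot z))\big)\\
&=GP(x\ot y\ot z)\,(d\ot1).
\end{align*}
So the injective map $G$ has range $C\ot X$. By symmetry, so does $G'$.
\end{proof}

\begin{Cor}\label{alg}
The space $C$ is an algebra with $C^2=C$ and $CD=D=DC$. The map $\gamma$ is a non-degenerate homomorphism from $X$ to $M(C\ot X)$.
\end{Cor}
\begin{proof}
Since $X^2=X$, the proposition gives $\gamma(X)(C\ot X)=C\ot X=(C\ot X)\gamma(X)$. For $c\in C$, formula \eqref{defslice} applied to the elements $cd$ shows that
\begin{equation}\label{prod}[x,y]c=(\iota\ot\varphi_X)\big(\gamma(x)(c\ot y)\big).\end{equation}
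Hence $C^2=(\iota\ot\varphi_X)(C\ot X)=C$. In the same way, \eqref{defslice} and the non-degeneracy of $\gamma:X\to M(D\ot X)$ give $CD=D=DC$. Therefore $C$ is non-zero and non-degenerate, and $M(C\ot X)$ is the idealizer of $C\ot X$ in $M(D\ot X)$ (see the appendix).
\end{proof}

\begin{Lem}\label{K}
The maps $K(x\ot c)=\gamma(x)(c\ot1)$ and $K'(x\ot c)=(c\ot1)\gamma(x)$ are bijections from $X\ot C$ onto $C\ot X$.
\end{Lem}
\begin{proof}
Extend the bijection $\iota\ot W:C\ot X\ot X\to C\ot X\ot A$ to $M(D\ot X)\ot X$ by
\[\widetilde{W}(m\ot z)=(\iota\ot\alpha)(m)(1\ot z\ot1).\]
This extension is injective, because $(\iota\ot\alpha)(u)\widetilde{W}(\xi)=(\iota\ot W)((u\ot1)\xi)$ for all $u\in D\ot X$. By \eqref{comm},
\begin{equation}\label{Keq}
\begin{split}
\widetilde{W}K_{12}G_{23}(x\ot p\ot q)&=(\iota\ot\alpha)(\gamma(x))\,(G(p\ot q)\ot1)\\
&=(\gamma\ot\iota)(W(x\ot p))\,(1\ot q\ot1).
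\end{split}
\end{equation}
The last expression is obtained by applying $W_{12}$, flipping the last two legs, and applying $G_{12}$. So it defines a bijection onto $C\ot X\ot A$. It follows that $K\ot\iota$ is a bijection onto $C\ot X\ot X$. The statement for $K'$ follows by symmetry.
\end{proof}

\subsection*{\qquad\textit{The comultiplication and the invariant functional}}

Let $\Delta_C$ be the restriction to $C$ of the extension of $\Delta_D$ to $M(D)$.

\begin{Prop}\label{aqg}
The pair $(C,\Delta_C)$ is an algebraic quantum group. A right invariant functional is given by $\psi_C([x,y])=\psi_X(x)\varphi_X(y)$.
\end{Prop}
\begin{proof}
Define $T,T':C\ot C\to M(D\ot D)$ by
\[T(c\ot c')=\Delta_C(c)(1\ot c'),\qquad T'(c\ot c')=\Delta_C(c)(c'\ot1).\]
Multiply $(\iota\ot\gamma)\gamma(x)=(\Delta_D\ot\iota)\gamma(x)$ on the right by $1\ot G(y\ot z)$, respectively by $c\ot1\ot z$. This gives
\begin{equation}\label{pent}G_{23}G_{12}=T_{12}G_{13}G_{23},\qquad G_{23}K_{12}=T'_{12}G_{13},\end{equation}
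on $X\ot X\ot X$ and $X\ot C\ot X$ respectively. As $G$ and $K$ are bijections onto $C\ot X$, the maps $T$ and $T'$ are bijections onto $C\ot C$. By symmetry, the same holds for the two maps in which $c'$ multiplies from the left. Since $C^2=C$, it follows that $\Delta_C$ is a non-degenerate homomorphism into $M(C\ot C)$. It inherits coassociativity from $\Delta_D$. So $(C,\Delta_C)$ is a regular multiplier Hopf algebra.

By \eqref{key} and the invariance of $\psi_X$,
\[(\psi_X\ot\iota)G^{-1}([x,y]\ot z)=(\psi_X\ot\iota)P(x\ot y\ot z)=\psi_X(x)\varphi_X(y)z.\]
Hence $\psi_C$ is well-defined and non-zero, and
\begin{equation}\label{psiC}(\psi_C\ot\iota)G=\psi_X\ot\iota.\end{equation}
Composing with $\psi_C\ot\iota\ot\iota$ therefore turns both $G_{23}G_{12}$ and $G_{13}G_{23}$ into $\psi_X\ot G$. So \eqref{pent} gives $(\psi_C\ot\iota)T=\psi_C\ot\iota$, which is right invariance. The composition of $\psi_C$ with the antipode is then left invariant.
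\end{proof}

\subsection*{\qquad\textit{The bi-Galois structure and its uniqueness}}

We can now prove the second half of the main theorem. Let $\delta_C$ be the modular element of $C$.

\begin{Theorem}\label{main}
Let $(X,\alpha)$ be a right Galois object for an algebraic quantum group $A$. Then $(C,\Delta_C)$ is an algebraic quantum group, and $\gamma$ makes $X$ a $C$-$A$-bi-Galois object. With respect to $\gamma$, the functional $\varphi_X$ is invariant and $\psi_X$ is $\delta_C^{-1}$-invariant.

If a left coaction $\gamma_1$ of an algebraic quantum group $C_1$ makes $X$ a $C_1$-$A$-bi-Galois object, there is a unique isomorphism of algebraic quantum groups $\pi:C\to C_1$ with $(\pi\ot\iota)\gamma=\gamma_1$.
\end{Theorem}
\begin{proof}
By \eqref{comm} and Lemmas \ref{inj} and \ref{K}, $\gamma$ is a left coaction commuting with $\alpha$. Its Galois maps $G$ and $G'$ are bijective. If $m\in M(X)$ and $\gamma(m)=1\ot m$, then $G(xm\ot y)=G(x\ot my)$. So $xm\ot y=x\ot my$ for all $x,y$, and $m$ is scalar.

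Applying $\iota\ot\iota\ot\varphi$ to \eqref{Keq} and using the surjectivity of $G$, we find
\[(\iota\ot\varphi_X)K(x\ot c)=\varphi_X(x)c.\]
Applying $\iota\ot\psi_C\ot\iota$ to the second identity of \eqref{pent} and using \eqref{psiC}, we find
\[(\iota\ot\psi_X)K(x\ot c)=\psi_X(x)\delta_C^{-1}c.\]
These are the two invariance statements.

Now let $G_1(x\ot y)=\gamma_1(x)(1\ot y)$ and $[x,y]_1=(\iota\ot\varphi_X)G_1(x\ot y)$. The computation of \eqref{key} used only that $\gamma$ commutes with $\alpha$. So $[x,y]_1\ot z=G_1P(x\ot y\ot z)$, with the same map $P$. Hence the bijection $G_1G^{-1}$ sends $[x,y]\ot z$ to $[x,y]_1\ot z$, and it equals $\pi\ot\iota$ for a linear bijection $\pi:C\to C_1$. Any isomorphism as in the statement satisfies $(\pi\ot\iota)G=G_1$, so this is the only candidate.

We have $(\pi\ot\iota)(\gamma(x)u)=\gamma_1(x)(\pi\ot\iota)(u)$ for $u\in C\ot X$, as one sees by taking $u=G(p\ot q)$. With \eqref{prod}, this gives $\pi([x,y]c)=[x,y]_1\pi(c)$. So $\pi$ is multiplicative, and $(\pi\ot\iota)\gamma=\gamma_1$. Finally, the first identity of \eqref{pent} holds for $\gamma_1$ too, and it determines the map $T$ in terms of the Galois map. So $\pi\ot\pi$ intertwines the maps $T$ of $C$ and $C_1$, and $\pi$ preserves the comultiplication.
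\end{proof}

\textit{Remark:} The dual picture of \cite{DC1} can be read off as follows. The map $n=(\iota\ot\varepsilon)V$ sends $p\ot q\in Y\ot X$ to $pq$, and $n(\beta(a)v)=\varepsilon(a)n(v)$. Identifying the vector spaces $X\ot X$ and $D$, we get $(\iota\ot n)(G(\xi)(d\ot1))=\xi d$ for $\xi,d\in D$. Hence $G^{-1}(c\ot z)=(1\ot z)c$, a product in $M(D)$. These elements span $D$, and by \eqref{psiC}
\[(\psi_X\ot\varphi_X)((1\ot z)cc')=\varphi_X(z)\psi_C(cc').\]
So the dual quantum group $\hat{C}=\{\psi_C(c\,\cdot\,)\mid c\in C\}$ is spanned by the restrictions to $C$ of the functionals $\omega\ot\omega'$, with $\omega,\omega'$ in $\hat{X}=\{\varphi_X(\,\cdot\,x)\mid x\in X\}$. They act on $X$ by $x\mapsto(\omega\ot\omega'\ot\iota)\gamma(x)$, and these are the operators which span the algebra $B$ of \cite{DC1}.

\subsection*{\qquad\textit{The $^*$-algebraic case}}

\begin{Theorem}\label{star}
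Let $A$ be a $^*$-algebraic quantum group, and let $X$ be a $^*$-algebra which is a Galois object for a $^*$-preserving coaction $\alpha$. Then $C$ has a unique involution for which $\gamma$ and $\Delta_C$ are $^*$-preserving.

Suppose moreover that $\sum_ix_i^*x_i=0$ in $X$ forces all $x_i$ to vanish. Then $\varphi_X$ is positive, $\psi_X$ can be chosen positive, and $C$ is a $^*$-algebraic quantum group.
\end{Theorem}
\begin{proof}
Let $C_1$ be the conjugate vector space of $C$ with the opposite product. Let $j:C\to C_1$ be the canonical map, and transport $\Delta_C$ along $j$. Then $\gamma_1(x)=(j\ot{*})(\gamma(x^*))$ makes $X$ a $C_1$-$A$-bi-Galois object. With $\pi$ as in Theorem \ref{main}, put $c^*=\pi^{-1}j(c)$. This is an antilinear anti-automorphism which preserves $\Delta_C$, and $\gamma(x^*)=\gamma(x)^*$. The identities $G(x\ot y)^*=G'(x^*\ot y^*)$ and $G'(x\ot y)^*=G(x^*\ot y^*)$ show that it is unique and involutive.

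Now make the extra assumption. Take $x,z\in X$ with $z\neq0$, and write $w=W(x\ot z)=\sum_iz_i\ot a_i$. Then
\[\varphi_X(x^*x)z^*z=(\iota\ot\varphi)(w^*w)=\sum_{i,j}\varphi(a_i^*a_j)z_i^*z_j.\]
The matrix $(\varphi(a_i^*a_j))$ is positive, so the right hand side has the form $\sum_ly_l^*y_l$. As $z^*z\neq0$, the number $\varphi_X(x^*x)$ is real, and by the assumption it cannot be negative.

By polarization there is a $z$ with $\varphi_X(z^*\delta_X^{-1}z)\neq0$. Rescale $\delta_X$, and with it $\psi_X$ and $\psi_C$, so that this number is $1$. Recall that $\psi$ is positive, and that tensor products of positive functionals are positive. With this $z$, formula \eqref{Psi} gives $\psi_X(x^*x)=(\varphi_X\ot\psi)(w^*w)\geq0$.

Finally, choose $y$ with $\varphi_X(y^*y)=1$. For $c\in C$, write $c\ot y=\sum_iG(x_i\ot y_i)$. By \eqref{psiC},
\[\psi_C(c^*c)=\sum_{i,j}\psi_X(x_i^*x_j)\varphi_X(y_i^*y_j)\geq0.\]
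So $C$ has a positive right invariant functional, and hence a positive left invariant one.
\end{proof}

\textit{Remark:} By faithfulness and the Cauchy--Schwarz inequality, the extra assumption is equivalent to the positivity of $\varphi_X$. The arXiv text of \cite{DC1} uses this positivity and treats it as automatic; we recall an assumption of the above kind from De Commer's later treatments. It cannot be omitted. Let $A$ be the function algebra of the symmetric group $S_3$, and let $s$ be a transposition. Take $X=A$ and $\alpha=\Delta$, with the involution $x^*(g)=\overline{x(sg)}$ on $X$. Then $\alpha$ is $^*$-preserving. We have $C=A$ and $\gamma=\Delta$, but the induced involution is $c^*(g)=\overline{c(sgs)}$. The indicator function $c$ of an element not commuting with $s$ satisfies $c^*c=0$, so $C$ has no faithful positive functional.

\section{Appendix}

\subsection*{\qquad\textit{Multipliers}}

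An algebra $D$ is \textit{non-degenerate} if each of $dD=0$ and $Dd=0$ implies $d=0$. A functional $\omega$ on $D$ is \textit{faithful} if each of $\omega(dD)=0$ and $\omega(Dd)=0$ implies $d=0$. Both properties pass to tensor products. The \textit{weak K.M.S.\ condition} asks for an automorphism $\rho$ with $\omega(dd')=\omega(d'\rho(d))$.

A \textit{multiplier} of $D$ is a pair $(L,R)$ of linear maps $D\to D$ with $dL(d')=R(d)d'$. The multipliers form a unital algebra $M(D)$, and $M(D)\ot M(E)\subseteq M(D\ot E)$. A homomorphism $f:E\to M(D)$ is \textit{non-degenerate} if $f(E)D=D=Df(E)$. It then has a unique extension to a unital homomorphism on $M(E)$, which we denote by the same symbol.

Let $C\subseteq M(D)$ be a subalgebra with $CD=D=DC$. Then $C$ is non-degenerate, since $cC=0$ implies $cD=cCD=0$, and similarly on the other side. The extension of the inclusion identifies $M(C)$ with the idealizer $\{m\in M(D)\mid mC+Cm\subseteq C\}$. By their uniqueness, extensions of non-degenerate homomorphisms are compatible with this identification.

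\subsection*{\qquad\textit{Algebraic quantum groups}}

The following is taken from \cite{VD1}; see also \cite{VD2}. A \textit{regular multiplier Hopf algebra} is an algebra $A$ with a non-degenerate coassociative homomorphism $\Delta:A\to M(A\ot A)$, such that the four maps sending $a\ot b$ to
\[\Delta(a)(1\ot b),\qquad\Delta(a)(b\ot1),\qquad(1\ot b)\Delta(a),\qquad(b\ot1)\Delta(a)\]
are bijections onto $A\ot A$. It satisfies $A^2=A$, and has a counit $\varepsilon$ and a bijective antipode $S$. Composition with $S$ exchanges left and right invariant functionals.

It is an \textit{algebraic quantum group} if it has a non-zero left invariant functional $\varphi$, so $(\iota\ot\varphi)\Delta(a)=\varphi(a)1$. We put $\psi=\varphi S$. Left and right invariant functionals are then unique up to a scalar. The functionals $\varphi$ and $\psi$ are faithful and satisfy the weak K.M.S.\ condition, with automorphisms $\sigma$ and $\sigma'$. There is an invertible group-like $\delta\in M(A)$, the \textit{modular element}, with
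\[(\varphi\ot\iota)\Delta(a)=\varphi(a)\delta,\qquad(\iota\ot\psi)\Delta(a)=\psi(a)\delta^{-1}.\]

The next facts are used only for $\theta_X$. The \textit{scaling constant} $\tau$ is defined by $\varphi S^2=\tau\varphi$. We have $\sigma(\delta)=\tau^{-1}\delta$ and $\sigma'=\delta\sigma(\,\cdot\,)\delta^{-1}$. The automorphisms $S^2$, $\sigma$ and $\sigma'$ commute, and
\begin{equation}\label{Asigma}\Delta\sigma=(S^2\ot\sigma)\Delta,\qquad\Delta\sigma'=(\sigma'\ot S^{-2})\Delta.\end{equation}

Suppose that $k=\mathbb{C}$, that $A$ is a $^*$-algebra and that $\Delta$ is $^*$-preserving. Then $A$ is a \textit{$^*$-algebraic quantum group} if $\varphi$ can be chosen positive, and we always make such a choice. In that case $\psi$ is positive too (\cite[Section 3]{DCVD}, \cite[Theorem 1.9]{VD3}). Applying this to the opposite comultiplication shows that a non-zero positive right invariant functional gives a positive left invariant one.

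\end{document}
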